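\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cay}{\mathsf{Cay}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\CI}{CI${}^{(2)}$}

\title{A short proof of the Cayley isomorphism property for $\Z_p^3\times\Z_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Muzychuk and Somlai that $\Z_p^3\times\Z_q$ has the Cayley isomorphism property for binary relational structures. It covers all distinct primes $p$ and $q$ and uses no Schur ring theory.
\end{abstract}

\section{Introduction}

For a subset $S$ of a finite group $H$, the \textit{Cayley digraph} $\cay(H,S)$ has the elements of $H$ as vertices and the pairs $(x,xs)$ with $x\in H$, $s\in S$ as arcs. A \textit{binary Cayley structure} is a tuple $(\cay(H,S_1),\dots,\cay(H,S_r))$. It is isomorphic to $(\cay(H,T_1),\dots,\cay(H,T_r))$ if a single permutation of $H$ carries $\cay(H,S_i)$ to $\cay(H,T_i)$ for all $i$. We call $H$ a \textit{\CI-group} if for any two isomorphic structures there is $\mu\in\Aut(H)$ with $S_i^\mu=T_i$ for all $i$. Requiring this only for $r=1$ gives the notion of a \textit{DCI-group}.

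The subject goes back to a conjecture of \'Ad\'am \cite{Adam} on cyclic groups, and the cyclic DCI-groups were determined by Muzychuk \cite{M95,M97}. For elementary abelian groups the Cayley isomorphism property was established in rank $3$ by Dobson \cite{Dobson} and by Alspach and Nowitz \cite{AN}, in rank $4$ by Hirasaka and Muzychuk \cite{HM} and by Morris \cite{Morris}, and in rank $5$ by Feng and Kov\'acs \cite{FK}. Kov\'acs and Muzychuk \cite{KM} settled $\Z_p^2\times\Z_q$. Special cases of $\Z_p^3\times\Z_q$, with $p=2$ or $q>p^3$, were treated in \cite{DS,S8p,Sp3q}. Muzychuk and Somlai \cite{MS} then obtained the following result; the journal version of their paper assumes $q>2$.

\begin{Thm}\label{main}
If $p$ and $q$ are distinct primes, then $\Z_p^3\times\Z_q$ is a \CI-group. In particular, it is a DCI-group.
\end{Thm}

Their proof analyzes the Schur rings over this group. It depends on Wielandt's theorem on primitive Schur rings, on CI criteria for star products and generalized wreath products \cite{HM,KM,KR19}, on the classification of Schurian $p$-Schur rings over $\Z_p^3$, and on the \CI-property of $\Z_p^3$ and $\Z_p^2\times\Z_q$. Kov\'acs and Ryabov \cite{KR22} extended the result to $\Z_p^4\times\Z_q$, using Theorem~\ref{main} as an ingredient.

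The proof given here needs none of these results. Its tools are Sylow's theorem, basic facts on blocks, and the identity $(X+Y)^q=X^q+Y^q$ for commuting matrices over $\F_q$. Given two regular copies of the group, we read off a common block system from powers of the adjacency matrices. After conjugating one copy, we can match the Sylow $p$-subgroups and the Sylow $q$-subgroups separately. This reduction involves no case distinction, and the rank enters only in Proposition~\ref{rank3}.

Several of the ideas come from earlier work. Taking $q$-th powers modulo $q$ is a device of Schur and Wielandt \cite{Wielandt}. It also drives \cite[Section~3]{MS}, and our Lemmas~\ref{blocks} and~\ref{shift} take the place of the wreath and star decompositions found there. The computation proving Lemma~\ref{shift} appears in Wu, Qin, Yu and Gao \cite[Lemma~3.1]{WQYG}. Sylow's theorem is applied first for $q$ and then for $p$ in \cite{Sp3q}, where $q>p^3$; working on the blocks of Lemma~\ref{blocks} frees us from that inequality. Lemma~\ref{hyper} is a version of a lemma of Morris \cite[Section~2]{Morris}, from whom we also take the choice of bases along a chain of blocks. The block $F$ in Proposition~\ref{rank3} comes from an equivalence relation used in \cite{Dobson,Morris}.

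Section~\ref{sec:col} restates the problem in terms of colorings and deals with $p$-groups. Section~\ref{sec:q} contains three lemmas on abelian groups with a Sylow subgroup of prime order. Theorem~\ref{main} is deduced in Section~\ref{sec:main}.

\section{Colorings and regular subgroups}\label{sec:col}

All sets are finite and permutations act on the right. The symbol $X'$ never denotes a derived subgroup. We use the following standard facts freely. The block systems of an abelian regular group $X$ are the orbit partitions of its subgroups $Y$; here $Y$ is regular on each block and $X/Y$ is regular on the set of blocks. Every block of a transitive $p$-group belongs to a chain of blocks of sizes $1,p,p^2,\dots$. A $p$-group acting on at most $p$ points and fixing one of them fixes all of them.

\subsection{Color preserving isomorphisms}

A \textit{coloring} of a set $\Omega$ is a function $c$ on $\Omega\times\Omega$, and $\Aut(c)$ is the group of permutations $g$ with $c(x^g,y^g)=c(x,y)$ for all $x,y$. If $h$ lies in an abelian regular subgroup of $\Aut(c)$, then
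\[
c(h):=c(x,x^h)
\]
does not depend on $x$. An isomorphism $\varphi$ between two such subgroups is \textit{color preserving} if $c(\varphi(h))=c(h)$ for all $h$. Conjugation by an element of $\Aut(c)$ is color preserving. Hence, when looking for a color preserving isomorphism, we may replace either subgroup by a conjugate in $\Aut(c)$.

We use Babai's criterion \cite{Babai} in the following form.

\begin{lem}\label{crit}
Let $H$ be an abelian group. Suppose that for every coloring $c$ there is a color preserving isomorphism between any two regular subgroups of $\Aut(c)$ isomorphic to $H$. Then $H$ is a \CI-group.
\end{lem}

\begin{proof}
Let $f$ carry $\cay(H,S_i)$ to $\cay(H,T_i)$ for all $i$, and put $c(x,y)=\{i\mid x^{-1}y\in S_i\}$. Write $\hat h$ for right multiplication by $h$. Both $\hat H$ and $f\hat Hf^{-1}$ are regular subgroups of $\Aut(c)$, and
\[
c(\hat h)=\{i\mid h\in S_i\},\qquad c(f\hat hf^{-1})=\{i\mid h\in T_i\}.
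\]
An isomorphism between them has the form $\hat h\mapsto f\,\widehat{h^\mu}f^{-1}$ with $\mu\in\Aut(H)$. If it preserves colors, then $S_i^\mu=T_i$ for all $i$.
\end{proof}

\subsection{Regular subgroups of $p$-groups}

In this subsection $P$ and $P'$ are elementary abelian regular groups on a set $\Delta$ such that $R=\langle P,P'\rangle$ is a $p$-group. The subgroup $Z=P\cap P'$ is central in $R$. Fix $o\in\Delta$, and for $a\in P$ let $a'$ be the element of $P'$ with $o^{a'}=o^a$.

Call an isomorphism $\varphi:P\to P'$ \textit{good} if $o^h$ and $o^{\varphi(h)}$ lie in the same $R_o$-orbit for every $h\in P$. A good isomorphism is color preserving for every coloring of $\Delta$ invariant under $P$ and $P'$.

A block of $R$ containing $o$ has the form $o^U=o^{U'}$ with $U\le P$ and $U'\le P'$. Our assumptions are inherited by the pair $U,U'$ acting on this block, and by the pair $P/U,P'/U'$ acting on the block system. So the definitions and lemmas apply to these pairs as well. Note that goodness of an isomorphism $U\to U'$ refers to $\langle U,U'\rangle_o$, whose orbits may be smaller than those of $R_o$.

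\begin{lem}\label{fixed}
Let $a\in P$. If $R_o$ fixes $o^a$, then $a=a'\in Z$. This happens, in particular, if $o$ and $o^a$ lie in a block of $R$ of size $p$.
\end{lem}

\begin{proof}
The $R$-orbit of $(o,o^a)$ has $|R:R_o|=|\Delta|$ elements. So it equals both the $P$-orbit $\{(x,x^a)\mid x\in\Delta\}$ and the $P'$-orbit $\{(x,x^{a'})\mid x\in\Delta\}$. A block of size $p$ containing $o$ is fixed pointwise by the $p$-group $R_o$.
\end{proof}

\begin{lem}\label{hyper}
Let $P=Y\times\langle a\rangle$, where $Y\le Z$ and $a\ne1$. Then the isomorphism $\varphi:P\to P'$ which is the identity on $Y$ and sends $a$ to $a'$ is good.
\end{lem}

\begin{proof}
The group $R$ permutes the $p$ orbits of $Y$. The stabilizer $K=YR_o$ of $o^Y$ therefore fixes them all and is normal of index $p$. Since $K$ centralizes $Y$, it induces on each of these orbits the same group as $Y$ does. Hence $K$ is abelian.

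Let $h=ya^j\in P\setminus Y$ with $y\in Y$, so that $R=K\langle h\rangle$. The map $k\mapsto k^{-1}hkh^{-1}$ is an endomorphism of $K$. Its image $N$ is normalized by $K$ and $h$, and $R/N$ is abelian. With $s=a'a^{-1}\in R_o$ we get $\varphi(h)=y(sa)^j\in s^jNh$, that is,
\[
\varphi(h)=s^jk^{-1}hk\quad\text{for some }k\in K.
\]
As $Y$ is central, we may take $k\in R_o$. Then $o^{\varphi(h)}=(o^h)^k$.
\end{proof}

\begin{prop}\label{rank3}
Let $|\Delta|=p^3$ and let $o^U=o^{U'}$ be a block of $R$, where $U\le P$ and $U'\le P'$. Then some good isomorphism $P\to P'$ restricts to a good isomorphism $U\to U'$.
\end{prop}

\begin{proof}
Take a chain of blocks of sizes $1,p,p^2,p^3$ which starts with $\{o\}$ and includes $o^U$. Let $1<L<M<P$ and $1<L'<M'<P'$ be the corresponding subgroups. Pick
\[
a_1\in L\setminus\{1\},\qquad a_2\in M\setminus L,\qquad a_3\in P\setminus M,
\]
with $a_3\in Z$ if $Z\not\le M$. Then $\varphi(a_i)=a_i'$ defines an isomorphism $P\to P'$ which maps the first chain of subgroups to the second.

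Lemma~\ref{fixed} gives $a_1=a_1'$, so $L\le Z$ and $\varphi$ is the identity on $L$. Applied to the action on the set of $L$-orbits, it shows that $a_2$ and $a_2'$ permute these orbits in the same way. By Lemma~\ref{hyper}, the isomorphisms $M\to M'$ and $P/L\to P'/L$ induced by $\varphi$ are good. It remains to prove that $\varphi$ itself is good. If $Z\ne L$, then $Z$ contains $a_2$ or $a_3$, and Lemma~\ref{hyper} applies again.

Let $Z=L$. The stabilizer of $o^L$ in $R$ is $LR_o$, so goodness on $P/L$ says that the $R_o$-orbit of $o^h$ meets the $L$-orbit of $o^{\varphi(h)}$ for all $h\in P$. Thus it suffices to show that $x^L\subseteq x^{R_o}$ for every $x\notin o^L$. Since $L$ is central of prime order, we only need an element $g\in R_o$ with $x\ne x^g\in x^L$.

Let $K$ be the kernel of $R$ on the set of $L$-orbits, and let $F$ be the set of fixed points of $K_o$. If $x\notin F$, we find $g$ in $K_o$. Suppose that $x\in F$. The point stabilizers of $K$ are conjugate in $R$, so $F=\{y\mid K_y=K_o\}$ is a block of $R$. It is $L$-invariant, and $F\ne\Delta$ because $1\ne a_2'a_2^{-1}\in K_o$. Hence $F$ consists of at most $p$ orbits of $L$. The group $R_o$ stabilizes one of them, $o^L$, so it also stabilizes $x^L$. By Lemma~\ref{fixed} it does not fix $x$, and this provides $g$.
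\end{proof}

\section{Colorings over abelian groups with a Sylow subgroup of prime order}\label{sec:q}

Let $c$ be a coloring of $\Omega$ and let $G=\Aut(c)$. In this section $H=P\times Q$ and $H'=P'\times Q'$ are abelian regular subgroups of $G$, where $|Q|=|Q'|=q$ is a prime not dividing $|P|$. Every object defined for $H$ has a counterpart for $H'$, which we mark with a dash.

Let $U$ be the subgroup generated by
\[
S=\{a\in P\mid c\text{ is not constant on }aQ\}.
\]
Thus
\begin{equation}\label{outside}
c(aw)=c(a)\qquad\text{for all }a\in P\setminus U,\ w\in Q.
\end{equation}

We identify a permutation $g$ with the matrix over $\F_q$ having ones in the positions $(x,x^g)$ and zeros elsewhere. Fix a power $m>1$ of $q$ with $m\equiv1\pmod{|P|}$. Taking $m$-th powers is additive on commuting matrices, so
\begin{equation}\label{frob}
\Big(\sum_j a_jw_j\Big)^m=\sum_j a_j\qquad\text{for all }a_j\in P,\ w_j\in Q.
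\end{equation}

\begin{lem}\label{blocks}
The groups $U$ and $U'$ have the same orbits, and these form a block system $\cB$ of $G$.
\end{lem}

\begin{proof}
Let $A_i$ be the adjacency matrix, over $\F_q$, of the pairs of color $i$. Let $\Gamma$ be the digraph whose arcs are the pairs $(x,y)$ with $A_i^m(x,y)\ne0$ for some $i$. It is $G$-invariant and does not depend on the choice of $H$.

The matrix $A_i$ is the sum of the elements of $H$ of color $i$. By \eqref{frob} we have $A_i^m=\sum_{a\in P}n_i(a)\,a$, where $n_i(a)$ counts the elements of color $i$ in $aQ$. For a given $a$, some $n_i(a)$ is nonzero modulo $q$ if and only if $a\in S$. So the arcs of $\Gamma$ are the pairs $(x,x^a)$ with $a\in S$, and its connected components are the $U$-orbits. For the same reason they are the $U'$-orbits.
\end{proof}

From now on a \textit{block} is a member of $\cB$, and a bar denotes the action on $\cB$. The orbits of $UQ$ are called the \textit{cells} of $H$. Each cell $C$ consists of $q$ blocks, which are permuted regularly by $Q$. Let $Q_C$ be the group which acts as $Q$ on $C$ and fixes all other points, and let $D$ be the direct product of the groups $Q_C$ over all cells. Then $D$ is a $q$-group normalized by $H$.

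\begin{lem}\label{sylow}
The groups $D$ and $D'$ lie in $G$. After replacing $H'$ by a suitable conjugate in $G$, we have $\overline{D}=\overline{D'}$.
\end{lem}

\begin{proof}
An element of $D$ agrees on each cell with an element of $Q$, so it preserves the colors inside the cells. If $x$ and $y$ lie in different cells, then by \eqref{outside} the color $c(x,y)$ depends only on $x^Q$ and $y^Q$. Hence $D\le G$, and likewise $D'\le G$.

Conjugating $H'$ in $G$ conjugates $D'$ and does not change $\cB$. So by Sylow's theorem we may assume that $\langle D,D'\rangle$ is a $q$-group. Suppose that a cell $C$ of $H$ meets a cell $C'$ of $H'$. The $q$-group $\langle Q_C,Q'_{C'}\rangle$ is transitive on the set of blocks in $C\cup C'$. Their number is thus a power of $q$, and it is at most $2q-1<q^2$. Hence $C=C'$. Since $q^2\nmid q!$, it follows that $\overline{Q_C}=\overline{Q'_{C'}}$. The cells of either group cover $\Omega$, so $\overline D=\overline{D'}$.
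\end{proof}

\begin{lem}\label{shift}
Let $C$ be a cell of both $H$ and $H'$, and let $w\in Q$ and $v\in Q'$ induce the same permutation $\sigma$ of the blocks in $C$. Then $c(x,y^w)=c(x,y^v)$ whenever $x,y\in C$ lie in the same block.
\end{lem}

\begin{proof}
All matrices in this proof are indexed by $C$. Fix a color $i$. Let $A$ be the adjacency matrix of the pairs of color $i$ which lie in $B\times B^\sigma$ for some block $B\subseteq C$. Then $A$ is the sum of the elements of color $i$ in $Uw$, restricted to $C$. So \eqref{frob} gives $A^m=Aw^{-1}$. The same argument for $H'$ gives $A^m=Av^{-1}$. Comparing the $(x,y)$-entries, we obtain $A(x,y^w)=A(x,y^v)$. If $x$ and $y$ lie in the same block, this says that $c(x,y^w)=i$ if and only if $c(x,y^v)=i$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We keep the notation of Section~\ref{sec:q}, now with $P\cong P'\cong\Z_p^3$. By Lemma~\ref{crit}, Theorem~\ref{main} follows once we find a color preserving isomorphism $H\to H'$. Fix $o\in\Omega$ and put $\Delta=o^P$.

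\subsection{Conjugating $H'$}

By Lemma~\ref{sylow} we may assume that $\overline D=\overline{D'}$. This equality implies that $H$ and $H'$ have the same cells, and that $Q$ and $Q'$ induce the same group on the set of blocks in each cell.

Each of the sets $\Delta$ and $o^{P'}$ is a union of blocks, one from every cell. Since $D'$ rotates the blocks of different cells independently, some element of $D'$ maps $o^{P'}$ onto $\Delta$. Conjugating $H'$ by this element does not change $D'$, and it makes $\Delta$ an orbit of $P'$.

Now $\langle P,P'\rangle$ stabilizes $\Delta$, and its action on $\cB$ normalizes $\overline D=\overline{D'}$. So both properties survive when $H'$ is conjugated by an element of $\langle P,P'\rangle$. By Sylow's theorem we may therefore also assume that $\langle P,P'\rangle$ is a $p$-group.

\subsection{Constructing the isomorphism}

Let $B=o^U=o^{U'}$, and let $C$ be the cell containing $B$. Proposition~\ref{rank3}, applied to the actions of $P$ and $P'$ on $\Delta$, gives a good isomorphism $\varphi:P\to P'$ which restricts to a good isomorphism $U\to U'$. Let $\psi:Q\to Q'$ be the isomorphism for which $w$ and $\psi(w)$ permute the blocks in $C$ in the same way. We claim that
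\[
aw\mapsto\varphi(a)\psi(w)\qquad(a\in P,\ w\in Q)
\]
is color preserving.

If $a\notin U$, then $\varphi(a)\notin U'$. Using \eqref{outside} for both groups and the goodness of $\varphi$, we get
\[
c(aw)=c(a)=c(\varphi(a))=c(\varphi(a)\psi(w)).
\]

Let $a\in U$. By Lemma~\ref{shift},
\[
c_w(x,y):=c(x,y^w)=c(x,y^{\psi(w)})\qquad(x,y\in B).
\]
The first expression shows that the coloring $c_w$ of $B$ is invariant under $U$, and the second that it is invariant under $U'$. Since $\varphi$ is good on $U$,
\[
c(aw)=c_w(o,o^a)=c_w(o,o^{\varphi(a)})=c(\varphi(a)\psi(w)).
\]
This proves the claim and Theorem~\ref{main}.\qed

\end{document}
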